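\documentclass[reqno,oneside,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[left=2.3cm,right=2.3cm]{geometry}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hh}{\mathfrak h}
\newcommand{\Obar}{\overline{\mathcal O}}
\newcommand{\hdiv}{\widehat{\operatorname{div}}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}

\begin{document}
\title[Equidistribution and valuations of linear growth]{Equidistribution over finitely generated fields and valuations of linear growth}
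\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the equidistribution conjecture of Yuan and Zhang, in both its original and its revised form, holds at a
valuation of a finitely generated field if and only if this valuation has linear growth. In particular the revised
conjecture is false in every characteristic. We also disprove their conjecture on preperiodic points in positive
characteristic.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Small points over finitely generated fields}
Let $k$ be $\Z$ or a field and let $F$ be a finitely generated extension of the fraction field of $k$. Its
\emph{absolute dimension} $d$ is its transcendence degree, increased by $1$ if $k=\Z$. A \emph{valuation} of $F$ is a real
absolute value, trivial on $k$ if $k$ is a field. Let $X$ be a geometrically integral quasiprojective variety of
dimension $n$ over $F$. Let $L$ be a nef adelic line bundle on $X/k$ in the sense of \cite{YZ}, whose geometric part
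has degree $\delta:=\widetilde L^n>0$. Every nef adelic line bundle $H$ on $F$ defines a Moriwaki height $h_L^H$ on
$X(\overline F)$, and one sets
\begin{equation}
 h^H_L(X)=\frac{L^{n+1}\cdot H^{d-1}}{(n+1)\delta}.
\end{equation}
A sequence $(x_m)$ in $X(\overline F)$ is \emph{generic} if every proper closed subset of $X$ contains finitely many of
its terms. It is \emph{numerically small} if $h_L^H(x_m)\to h^H_L(X)$ for every nef $H$. For a nontrivial valuation $v$,
let $\mu_{x,v}$ be the probability measure on $X_v^{\an}$ given by the Galois orbit of $x$. We say that $(x_m)$
\emph{equidistributes at $v$} if $\mu_{x_m,v}$ converges weakly to $\mu_{L,v}:=c_1(L)_v^n/\delta$.

Conjecture 5.4.1 in the arXiv versions of \cite{YZ} predicts that generic numerically small sequences equidistribute at
every $v$. For $d=1$ this is \cite[Theorem 5.4.3]{YZ}, which extends \cite{SUZ,CL,Yuan08,Faber,Gub08}. Chen and Moriwaki
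\cite{CM} and Biswas and Cai \cite{BC} treat the atoms of an adelic curve. The strongest results so far are due to Guo,
Shang, Yang and Yuan \cite{GSYY}. They prove the conjecture at \emph{fully transcendental} valuations, those for which the
completion $F_v$ needs as many topological generators as the transcendence degree of $F$. They disprove it for $F=\Q(t)$
when $F_v$ is a local field. They also point out that the valuations given by $t\mapsto\tau\in\C_p\setminus\overline\Q_p$
are covered by neither result.

Their counterexample led to a revised conjecture in the published version of \cite{YZ}, described in
\cite[\S1.2]{GSYY}. There $X$ is projective and numerical smallness is replaced by a stronger condition: the
vector-valued heights $\hh_L(x_m)$ must converge to $\hh_L(X)$ inside a finite-dimensional subspace of the adelic
N\'eron--Severi space of $F$. We settle both conjectures at every valuation.

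\subsection{Valuations of linear growth}
Call \emph{gauge} a nef, big and effective model divisor $A$ on $F$ whose Green function satisfies $g_A\geq\log^+|2|$.
We say that $v$ has \emph{linear growth} if there is a constant $C$ such that, for all $a\in F^\times$ and all integers
$\ell\geq1$,
\begin{equation}\label{eq:linear-growth}
 \hdiv(a)+\ell A\geq0\quad\Longrightarrow\quad-\log|a|_v\leq C\ell .
\end{equation}
This does not depend on $A$. Over a field it is the notion of \cite{BKMS}. For $F=\Q(t)$ it is the Liouville inequality
$-\log|a|_v\leq C'(1+\deg a+\log\|a\|)$ for nonzero $a\in\Z[t]$, where $\|a\|$ is the largest absolute value of a
coefficient.

\begin{bigthm}\label{thm:A}
Let $v$ be a nontrivial valuation of $F$. The following are equivalent.
\begin{enumerate}
\item The valuation $v$ has linear growth.
\item For all $X$ and $L$ as above, every generic numerically small sequence equidistributes at $v$.
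\item For $X=\PP^1_F$ and every nef adelic line bundle $L$ extending $\mathcal O(1)$ with $\hh_L(X)=0$, every generic
sequence with $\hh_L(x_m)=0$ for all $m$ equidistributes at $v$.
\end{enumerate}
\end{bigthm}

The revised conjecture at $v$ follows from (2) and implies (3), so it is also equivalent to (1). The criterion is easy to
test.

\begin{bigthm}\label{thm:B}
\begin{enumerate}
\item If $d\geq2$, then $F$ has valuations which are not of linear growth, and these include all the archimedean ones.
Hence the revised conjecture fails over $F$.
\item Every non-archimedean fully transcendental valuation has linear growth.
\item Among the valuations of $\Q(t)$ given by $\tau\in\C_p\setminus\overline\Q_p$, some have linear growth and some do
not.
\end{enumerate}
\end{bigthm}

To prove that (1) implies (2), we show that $v$ is an atom of a product formula on $F$. We approximate this product
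formula by polarisations, uniformly on the nef cone, and then isolate the atom with truncated test functions. The idea of
looking for a polarisation that charges $v$ is discussed in \cite[\S1.4]{GSYY}. Here no Monge--Amp\`ere equation has to be
solved. For the converse we start, as in \cite{GSYY}, from roots of elements that are very small at $v$. We nest these
root extractions and build a line bundle for which all the resulting points have height exactly zero.

\subsection{Preperiodic points}
Yuan and Zhang also conjecture that generic sequences of preperiodic points of a polarised endomorphism over $F$
equidistribute at every nontrivial valuation \cite[\S1.4.2]{YZ}. DeMarco \cite{DeM} proved this for $\PP^1$ at archimedean
valuations, and Theorem~\ref{thm:A} gives it at all valuations of linear growth. It does not hold in general.

\begin{bigthm}\label{thm:C}
Let $k$ be any field of positive characteristic and let $F=k(s,t)$. There are a separable endomorphism of $\PP^2_F$ of
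degree at least $2$, a discrete valuation $v$ of $F$ at which it has good reduction, and a generic sequence of periodic
points which does not equidistribute at $v$.
\end{bigthm}

We do not decide the conjecture on preperiodic points in characteristic zero at valuations without linear growth.

\section{Adelic divisors and line bundles}
\subsection{Terminology}
We follow \cite{YZ}. All divisors and line bundles have rational coefficients, and we omit pull-backs from the notation.
An adelic divisor $D$ on $F$ has a Green function $g_D$ on the set of valuations of $F$, and $D\geq0$ if and only if
$g_D\geq0$. The principal divisor $\hdiv(a)$ has Green function $-\log|a|$. Adelic line bundles on $F$ are the classes of
adelic divisors modulo principal ones. We write $N\preceq N'$ if the class $N'-N$ contains an effective divisor.
\emph{Model} objects are those coming from a projective model over $k$, with a continuous metric if $k=\Z$. We write
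$\Obar(1)$ for the tautological bundle on $\PP^r_k$, with the metric given by the maximum of the coordinates if $k=\Z$. It
is nef and in the arithmetic case $\Obar(1)^{r+1}=0$.

\subsection{Intersection numbers and volumes}
We use the following results from \cite[\S4.1, \S5.2]{YZ}. Item (2) goes back to Siu and to Yuan \cite{Yuan08}. Item (3)
is Fujita's approximation theorem, see also \cite{Cut,Chen,Yuan09}.

\begin{thm}\label{thm:volumes}
Let $K$ be a finitely generated field over $k$ of absolute dimension $e$. Consider integrable adelic line bundles on $K$.
\begin{enumerate}
\item If $N_2,\dots,N_e$ are nef, and $N_1$ is nef or $N_1\succeq0$, then $N_1\cdots N_e\geq0$.
\item If $N,N'$ are nef, then $\vol(N)=N^e$ and $\vol(N-N')\geq N^e-eN^{e-1}\cdot N'$.
\item If $N$ is big and $\epsilon>0$, there is an ample model line bundle $N'\preceq N$ with $N'^e>\vol(N)-\epsilon$.
\end{enumerate}
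\end{thm}

In (3) we may take the model to be normal. If $k=\Z$, a small perturbation allows us to assume moreover that its generic
fibre is smooth, that the metric is smooth with positive curvature, and that all large multiples of $N'$ have a $\Z$-basis
of sections of norm $<1$ \cite{Zhang}. This is what we mean by \emph{ample}.

Big classes are $\succeq0$. So by (2), if $A$ is a gauge and $N$ is integrable, then $N\preceq jA$ for large $j$. Applied
to two gauges, this shows that \eqref{eq:linear-growth} is independent of $A$.

When we take volumes on a variety $X$ over $F$, we regard its line bundles as line bundles on the field $F(X)$. If
$N_1,\dots,N_n$ are integrable on $X$ and $H_1,\dots,H_d$ are integrable on $F$, we have the projection formula
\cite[Proposition 4.1.2]{YZ}
\begin{equation}\label{eq:projection}
 N_1\cdots N_n\cdot H_1\cdots H_d=(\widetilde N_1\cdots\widetilde N_n)\,(H_1\cdots H_d).
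\end{equation}
In particular a product with more than $d$ factors coming from $F$ is zero.

\subsection{Deligne pairing and heights}\label{subsec:deligne}
Let $Z\to Y$ be projective and flat of relative dimension $n$, with $Y$ normal. The Deligne pairing
$\langle N_0,\dots,N_n\rangle$ of integrable adelic line bundles on $Z$ is an integrable adelic line bundle on $Y$
\cite[Chapter 4]{YZ}. It is multilinear, commutes with base change, and is nef if all the $N_i$ are nef. Its intersection
number with classes on $Y$ equals that of $N_0\cdots N_n$ with their pull-backs. If $\sigma$ is a section of $N_0$ whose
divisor is flat over $Y$, then $\langle N_0,\dots,N_n\rangle$ is the pairing $\langle N_1,\dots,N_n\rangle$ on
$\operatorname{div}\sigma$, twisted by the Green function
\begin{equation}\label{eq:induction}
 w\longmapsto-\int_{Z_w^{\an}}\log\|\sigma\|\,c_1(N_1)_w\cdots c_1(N_n)_w .
\end{equation}
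For $x\in X(\overline F)$ with closed point $x'$, set $\hh_N(x)=\langle N|_{x'}\rangle/\deg x'$ and
$h^H_N(x)=\hh_N(x)\cdot H^{d-1}$. If $N$ is big and $H$ is nef, then $h_N^H\geq0$ outside a proper closed subset of $X$.
For projective $X$, set $\hh_L(X)=\langle L,\dots,L\rangle/((n+1)\delta)$.

We also use the following approximation. Fix finitely many numbers of the form $\widetilde L^n$, or
$N\cdot L^n\cdot H^{d-1}$ with $N,H$ integrable, or $\int\psi\,c_1(L)^n_v$ with $\psi\in C_c(X_v^{\an})$. Then there is a
nef model line bundle $L'$ for which the corresponding numbers are as close to these as we wish. For strongly nef $L$ this
is how the numbers are defined. For nef $L$, apply it to the strongly nef bundles $L+L_0/j$ given by the definition of
nefness and let $j\to\infty$.

\subsection{Test functions}
Let $\overline X\subset\PP^N_F$ be a projective compactification of $X$. Let $\mathcal T$ be the space of integrable model
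divisors on $\overline X/k$ whose underlying divisor on $\overline X$ is zero. It contains the integrable model divisors
of $F$. The next lemma is a variant of \cite[Theorem 7.12]{Gub98}.

\begin{lemma}\label{lem:test}
The Green functions of elements of $\mathcal T$ are stable under $\max$ and $\min$. For every nontrivial valuation $v$,
their restrictions are dense in $C(\overline X_v^{\an})$.
\end{lemma}
\begin{proof}
After adding a common nef divisor, the first claim reduces to the following one. If $D,D'$ are nef model divisors with
the same restriction to $\overline X$, then $\max(g_D,g_{D'})$ is the Green function of a nef model divisor. After a
blow-up which is an isomorphism over $\overline X$, the maximum $D''$ of $D$ and $D'$ is Cartier, and $D''-D$ and $D''-D'$
are effective with disjoint supports. So the degree of $D''$ on any curve is at least that of $D$ or that of $D'$. Its
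archimedean metric is locally given by a maximum of two plurisubharmonic functions. Thus $D''$ is nef.

Let $R_0,\dots,R_r$ be forms of degree $j$ over $F$ with no common zero on $\overline X$. Then
$\log\max_i|R_i|-j\log\max_i|X_i|$ comes from $\mathcal T$, since it compares two pull-backs of $\Obar(1)$. Taking the forms
$R,aX_0^j,\dots,aX_N^j$ with $|a|_v$ small, we see that these functions separate the points of $\overline X_v^{\an}$. They
include nonzero constants. The lattice form of the Stone--Weierstrass theorem concludes.
\end{proof}

\section{Product formulas and polarisations}\label{sec:product}
In this section $d\geq2$, $A$ is a gauge, and $v$ has linear growth.

\subsection{A product formula with an atom}
Positive functionals that vanish on principal divisors are the globally valued field structures of \cite{BH,Sza}. We
construct one that charges $v$.

\begin{prop}\label{prop:lambda}
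There is a $\Q$-linear real-valued functional $\lambda$ on integrable adelic divisors of $F$ which vanishes on principal
divisors and satisfies
\begin{equation}\label{eq:lambda}
 \lambda(E)\geq g_E(v)+A^{d-1}\cdot E\qquad\text{for all }E\geq0.
\end{equation}
\end{prop}
\begin{proof}
Let $W$ be the space of divisors $qA+Z$ with $q\in\Q$ and $Z$ a rational multiple of a principal divisor. Since $A^d>0$,
this decomposition is unique. With $C$ as in \eqref{eq:linear-growth}, set $\lambda'(qA+Z)=Cq-g_Z(v)$.

Suppose that $qA+Z\geq0$. Intersecting with $A^{d-1}$ gives $q\geq0$. Since $A$ is effective, \eqref{eq:linear-growth}
gives $g_Z(v)\leq Cq'$ for all rational $q'>q$. So $\lambda'$ is nonnegative on the effective elements of $W$. Every
integrable divisor is bounded above by an element of $W$. By the extension theorem of M.~Riesz, $\lambda'$ extends to a
functional on all integrable divisors which is nonnegative on the effective ones. Take
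$\lambda(D)=\lambda'(D)+g_D(v)+A^{d-1}\cdot D$.
\end{proof}

Thus $\lambda$ is defined on classes and is increasing for $\preceq$.

\subsection{Mahler polarisations}
Let $\cB$ be a normal projective model of $F$. Let $s=(s_0,\dots,s_r)$ be sections of an ample line bundle on $\cB$ with no
common zero. We write $P_s$ for this line bundle, equipped if $k=\Z$ with the metric
\begin{equation}\label{eq:mahler}
 -\log\|\xi\|(b)=\int_{(S^1)^{r+1}}\log\Bigl|\sum_iu_i\frac{s_i(b)}{\xi(b)}\Bigr|\,du ,
\end{equation}
where $du$ is the Haar probability measure. We call $P_s$ a \emph{Mahler polarisation}. The next lemma uses generic
hyperplane sections, as in the definition of heights by Chow forms \cite{Phi}.

\begin{lemma}\label{lem:incidence}
A Mahler polarisation $P$ is nef. There are a purely transcendental extension $F'/F$ of absolute dimension $d'$, a nef
$H$ on $F'$ with $H^{d'}=0$, and an integer $c_0>0$ with the following property. For every variety $Z$ of dimension
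$j\geq0$ over $F$ and all integrable $N_0,\dots,N_j$ on $Z$,
\begin{equation}
 N_0\cdots N_j\cdot H^{d'-1}=c_0\,N_0\cdots N_j\cdot P^{d-1},
\end{equation}
where the left side is computed on $Z_{F'}$.
\end{lemma}
\begin{proof}
Let $\cY\subset\cB\times\PP^r$ be the divisor of the section $\sigma=\sum u_is_i$ of $P+\Obar(1)$. It is a
$\PP^{r-1}$-bundle over $\cB$. It dominates $\PP^r$, because $P$ is ample and $d\geq2$. We apply \eqref{eq:induction} to
$\cB\times\PP^r\to\cB$. If $k=\Z$, then $c_1(\Obar(1))^r$ is the Haar measure of the unit torus, so the integral vanishes by
\eqref{eq:mahler}. In both cases
\begin{equation}\label{eq:deligne-P}
 \langle\Obar(1)^r\rangle_{\cY/\cB}=\langle P+\Obar(1),\Obar(1)^r\rangle_{\cB\times\PP^r/\cB}=P .
\end{equation}
Hence $P$ is nef.

Let $F'$ be the function field of the fibre product of $d-1$ copies of $\cY$ over $\cB$. It is purely transcendental over
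$F$ and $d'=(d-1)r+1$. Let $H_1,\dots,H_{d-1}$ be the pull-backs of $\Obar(1)$ from the factors, and let $H=\sum H_i$. By
\eqref{eq:projection} applied over the function field of $\PP^r$, any intersection product containing $H_i^{r+1}$
vanishes. So $H^{d'}=0$, and in any product we may replace $H^{d'-1}$ by $c_0H_1^r\cdots H_{d-1}^r$, where
$c_0=((d-1)r)!/(r!)^{d-1}$. We may shrink $Z$ to make it normal. Pushing forward along the $d-1$ projective bundles one at
a time, and using \eqref{eq:deligne-P}, replaces each $H_i^r$ by $P$.
\end{proof}

\begin{lemma}\label{lem:density}
Let $P$ be an ample model line bundle on $F$. If $k$ is a field, a multiple of $P$ is a Mahler polarisation. If $k=\Z$,
the metric of $P$ is a uniform limit of metrics of the form $\frac1jP_s$ on the same line bundle.
\end{lemma}
\begin{proof}
The first claim is clear. Let $k=\Z$, fix $\epsilon>0$ and take $j$ large and divisible. Then $H^0(\cB,jP)$ generates $jP$
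and has a basis of sections of norm $<1$. Its rank $\rho$ grows polynomially in $j$. Let $(\sigma_i)$ be an
$L^2$-orthonormal basis of $H^0(\cB,jP)\otimes\R$. By \cite{Tian} we have
$e^{-\epsilon j}\leq\max_i\|\sigma_i\|\leq e^{\epsilon j}$ on $\cB(\C)$. Each $e^{2\epsilon j}\sigma_i$ lies within $\rho$
of an integral section for the supremum norm. Let $s$ consist of these integral sections together with the basis above.
Then $1\leq\max_i\|s_i\|\leq e^{4\epsilon j}$. The Mahler measure of a linear form lies between its largest coefficient
and the sum of its coefficients, in absolute value. So $0\leq\int\log\|\sum u_is_i\|\,du\leq5\epsilon j$, and the metrics of
$P$ and $\frac1jP_s$ are at distance at most $5\epsilon$.
\end{proof}

\subsection{Approximation on the nef cone}
We minimise $\lambda/\vol^{1/d}$, as is done for curve classes in \cite{LX,DF,BH} and in the arithmetic setting in
\cite{Sza}. What we need is that the error is uniform over all nef classes, and this comes from Siu's inequality.

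\begin{prop}\label{prop:approx}
For every $\eta>0$ there are a Mahler polarisation $P$ and $c>0$ such that
\begin{equation}
 |\lambda(N)-c\,P^{d-1}\cdot N|\leq\eta\,\lambda(N)\qquad\text{for every nef $N$ on $F$.}
\end{equation}
\end{prop}
\begin{proof}
Let $\vartheta$ be the infimum of $\lambda(Q)/(Q^d)^{1/d}$ over nef and big $Q$. If $t>0$ is rational and
$t\,d\,A^{d-1}\cdot Q<A^d$, then $tQ\preceq A$ by Siu's inequality, so $t^dQ^d\leq A^d$. With \eqref{eq:lambda} this gives
\[
 \lambda(Q)\geq A^{d-1}\cdot Q\geq\tfrac1d(A^d)^{1-1/d}(Q^d)^{1/d}.
\]
Hence $\vartheta>0$. By Theorem~\ref{thm:volumes}(3), we have $\lambda(Q)\geq\vartheta\vol(Q)^{1/d}$ for every big
integrable $Q$, and the infimum may be taken over ample model bundles.

Fix $0<\epsilon<1/(2d)$. Both $\lambda(Q)$ and $Q^d$ are continuous under uniform changes of the archimedean metric. So
Lemma~\ref{lem:density} gives a Mahler polarisation $P$ with $V:=P^d>0$ and
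$\lambda(P)\leq(1+\epsilon^2)\vartheta V^{1/d}$.

Let $N$ be nef. Set $b=P^{d-1}\cdot N/V$ and $b'=\lambda(N)/(\vartheta V^{1/d})$. For every rational $t$ we have
$\vol(P+tN)\geq V(1+dtb)$. This follows from the binomial expansion if $t\geq0$ and from Siu's inequality if $t<0$.
Therefore
\begin{equation}\label{eq:legendre}
 1+\epsilon^2+tb'\geq(1+dtb)^{1/d}\qquad\text{whenever }1+dtb>0,
\end{equation}
and by continuity this holds for real $t$. If $b=0$, letting $t\to\pm\infty$ gives $b'=0$. Otherwise take
$t=\pm\epsilon/b$. Since $(1+du)^{1/d}\geq1+u-2du^2$ for $|u|\leq1/(2d)$, we get $|b'-b|\leq(1+2d)\epsilon\,b$. For
$\epsilon$ small this is the claim, with $c=\vartheta V^{1/d-1}$.
\end{proof}

\section{Equidistribution at valuations of linear growth}
We prove that (1) implies (2) in Theorem~\ref{thm:A}. By \cite[Theorem 5.4.3]{YZ} we may assume $d\geq2$. Fix $X$, $L$ and
a generic sequence $(x_m)$.

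\subsection{Integrated equidistribution}
We use the variational principle of \cite{SUZ,Yuan08}, with the device of adding a large multiple of the polarisation
from \cite{Mor} and \cite[Theorem 5.4.6]{YZ}. We need test divisors lying over arbitrary closed subsets of a model of $F$,
so we give the argument in full.

\begin{lemma}\label{lem:two-step}
On a field of absolute dimension $e$, let $R,G$ be nef and let $N\preceq R$ be integrable. If
$\vol(N)>e\,R^{e-1}\cdot G$, then $N-G$ is big.
\end{lemma}
\begin{proof}
Choose an ample $N'\preceq N$ with $N'^e>eR^{e-1}\cdot G$. As $N'\preceq R$, we have
$N'^{e-1}\cdot G\leq R^{e-1}\cdot G$. By Siu's inequality $N'-G$ is big, and hence so is $N-G$.
\end{proof}

\begin{prop}\label{prop:moriwaki}
Let $H,G$ be nef on $F$ with $H^d=0$ and $G\cdot H^{d-1}>0$. Assume that $h_L^H(x_m)\to h^H_L(X)$.
\begin{enumerate}
\item For every nef $N$ on $X$, the sequence $h^H_N(x_m)$ is bounded.
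\item Let $M$ be integrable on $X$ with $\widetilde M=0$, and suppose that $\pm M\preceq E$ for some nef $E$ on $F$. Then
$h^H_M(x_m)\to M\cdot L^n\cdot H^{d-1}/\delta$.
\end{enumerate}
\end{prop}
\begin{proof}
We write $h$ for $h^H$. By \eqref{eq:projection}, replacing $L$ by $L+G$ adds $G\cdot H^{d-1}$ to both $h_L(x_m)$ and
$h_L(X)$, and it does not change $M\cdot L^n\cdot H^{d-1}$. So we may assume $h_L(X)>0$. Set $e=n+d$ and
$\gamma=\binom e{d-1}$. Every product containing $H^d$ vanishes. Thus for nef $N,N'$ on $X$ and integers $c\to\infty$,
\begin{equation}\label{eq:expansion}
\begin{split}
 (N+cH)^e&=\gamma\,c^{d-1}\,N^{n+1}\cdot H^{d-1}+O(c^{d-2}),\\
 e\,(N+cH)^{e-1}\cdot N'&=(n+1)\gamma\,c^{d-1}\,N^n\cdot N'\cdot H^{d-1}+O(c^{d-2}).
\end{split}
\end{equation}
Note also that $h_H(x)=H^d=0$ for every $x$.

By \eqref{eq:expansion} and Siu's inequality, $L+cH-tN$ is big for some rational $t>0$ and some $c$. So
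$0\leq t\,h_N(x_m)\leq h_L(x_m)$ for large $m$, which proves (1).

For (2), write $M=M_1-M_2$ with $M_1,M_2$ nef and let $t>0$ be small and rational. Apply Siu's inequality to
$L+tM_1+cH$ and $tM_2$. By \eqref{eq:expansion},
\[
 \vol(L+tM+cH)\geq(n+1)\gamma\,\delta\,\beta(t)\,c^{d-1}+O(c^{d-2}),
\]
where $\beta(t)$ is a polynomial in $t$, independent of $c$, of the form
\[
 \beta(t)=h_L(X)+t\,\frac{M\cdot L^n\cdot H^{d-1}}{\delta}+O(t^2).
\]
In particular $\beta(t)>0$. Let $G'$ be a positive rational multiple of $G$ with $a:=G'\cdot H^{d-1}<\beta(t)$. The bundle
$R=L+tE+cH$ is nef and $L+tM+cH\preceq R$. By \eqref{eq:expansion} and \eqref{eq:projection},
\[
 e\,R^{e-1}\cdot G'=(n+1)\gamma\,\delta\,a\,c^{d-1}+O(c^{d-2}).
\]
By Lemma~\ref{lem:two-step}, $L+tM+cH-G'$ is big for large $c$. Hence $h_L(x_m)+t\,h_M(x_m)\geq a$ for large $m$. Letting
$m\to\infty$, then $a\to\beta(t)$, then $t\to0$, we obtain $\liminf h_M(x_m)\geq M\cdot L^n\cdot H^{d-1}/\delta$. The same
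inequality for $-M$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:mahler}
If $(x_m)$ is numerically small, both conclusions of Proposition~\ref{prop:moriwaki} hold with $H$ replaced by any Mahler
polarisation $P$.
\end{cor}
\begin{proof}
Take $F'$ and $H$ from Lemma~\ref{lem:incidence}, and let $G$ be an ample class on the model carrying $P$. Since $F'/F$ is
purely transcendental, closed points of $X$ remain closed points of $X_{F'}$ of the same degree, and $(x_m)$ remains
generic. By the lemma, all the heights and intersection numbers for $H$ are $c_0$ times those for $P$. Apply
Proposition~\ref{prop:moriwaki} over $F'$.
\end{proof}

\subsection{Localisation at the atom}
\begin{proof}[Proof of $(1)\Rightarrow(2)$ in Theorem~\ref{thm:A}]
Let $(x_m)$ be numerically small and let $\lambda$ be given by Proposition~\ref{prop:lambda}. Set
\[
 \kappa=\inf\{\lambda(E)/g_E(v):E\geq0\text{ integrable},\ g_E(v)>0\},\qquad
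 \lambda_0(D)=\lambda(D)-\kappa\,g_D(v).
\]
Then $1\leq\kappa<\infty$ and $\lambda_0$ is nonnegative on effective divisors.

Fix $\psi\in C_c(X_v^{\an})$ and $\epsilon>0$. By Lemma~\ref{lem:test} there is $M\in\mathcal T$ with
$|g_M-\psi|\leq\epsilon$ on $\overline X_v^{\an}$. By the definition of $\kappa$, there is an integrable $E\geq0$ with
\[
 g_E(v)\geq\sup|\psi|+\epsilon,\qquad\lambda_0(E)<\epsilon .
\]
We may take $E$ to be a model divisor. Indeed, there is an integrable boundary divisor $E_0$ such that, for arbitrarily
small $\epsilon'>0$, some integrable model divisor lies between $E$ and $E+\epsilon'E_0$. Now replace $g_M$ by
$\max(\min(g_M,g_E),-g_E)$. This does not change $g_M$ on $\overline X_v^{\an}$. By Lemma~\ref{lem:test} we still have
$M\in\mathcal T$, and now $-E\leq M\leq E$. In particular $\pm M\preceq jA$ for some $j$. Write $M=M_1-M_2$ with $M_1,M_2$
nef model divisors and put $N=M_1+M_2$.

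Let $L'$ be a nef model approximation of $L$ as in \S\ref{subsec:deligne}, of degree $\delta'>0$. We view it on a
compactification of $X$ that dominates $\overline X$. By \eqref{eq:induction}, the classes
\[
 \Phi_m=\hh_M(x_m),\qquad\Psi=\langle M,L',\dots,L'\rangle/\delta'
\]
are represented by the divisors with Green functions $w\mapsto\int g_M\,d\mu_{x_m,w}$ and $w\mapsto\int g_M\,d\mu_{L',w}$.
Both divisors lie between $-E$ and $E$, so $|\lambda_0(\Phi_m-\Psi)|\leq2\epsilon$. As $\kappa\geq1$, it follows that
\begin{equation}\label{eq:local}
 \Bigl|\int g_M\,d\mu_{x_m,v}-\int g_M\,d\mu_{L',v}\Bigr|\leq|\lambda(\Phi_m-\Psi)|+2\epsilon .
\end{equation}

It remains to bound $\lambda(\Phi_m-\Psi)$. Apply Proposition~\ref{prop:approx} with $\eta=1/2$. Together with
Corollary~\ref{cor:mahler}, it gives a constant $K>0$ such that
\[
 \lambda(\hh_N(x_m))\leq K,\qquad\lambda(\langle N,L',\dots,L'\rangle)/\delta'\leq K
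\]
for all $m$ and all $L'$ close enough to $L$. Apply the proposition again with $\eta=\epsilon/(2K)$, to get $P$ and $c$. The
classes $\hh_{M_i}(x_m)$ and $\langle M_i,L',\dots,L'\rangle$ are nef. Hence
\[
 |\lambda(\Phi_m-\Psi)|\leq c\,\Bigl|h^P_M(x_m)-\frac{M\cdot L'^n\cdot P^{d-1}}{\delta'}\Bigr|+\epsilon .
\]
Only now do we fix $L'$. We take it so close to $L$ that the bound by $K$ holds and
\[
 c\,\Bigl|\frac{M\cdot L'^n\cdot P^{d-1}}{\delta'}-\frac{M\cdot L^n\cdot P^{d-1}}{\delta}\Bigr|\leq\epsilon,\qquad
 \Bigl|\int\psi\,d\mu_{L',v}-\int\psi\,d\mu_{L,v}\Bigr|\leq\epsilon .
\]
Corollary~\ref{cor:mahler} gives $\limsup_m|\lambda(\Phi_m-\Psi)|\leq2\epsilon$. By \eqref{eq:local},
\[
 \limsup_m\Bigl|\int\psi\,d\mu_{x_m,v}-\int\psi\,d\mu_{L,v}\Bigr|\leq7\epsilon .
\]
Since $\epsilon$ is arbitrary, $(x_m)$ equidistributes at $v$.
\end{proof}

\section{Failure of equidistribution}
\subsection{Points of height zero on the projective line}
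In Theorem~\ref{thm:A}, (2) clearly implies (3). The next proposition shows that (3) implies (1), and so completes the
proof.

\begin{prop}
Suppose that $v$ does not have linear growth. There are a strongly nef adelic line bundle $L$ on $\PP^1_F$ extending
$\mathcal O(1)$ and a generic sequence $(x_j)$ which does not equidistribute at $v$, such that
$\hh_L(x_j)=\hh_L(\PP^1_F)=0$ for all $j$.
\end{prop}
\begin{proof}
Let $A$ be a gauge on a normal projective model $\cB$ and set $V=\cB\setminus\operatorname{Supp}A$. Then $A$ is a boundary
divisor for $V$. We construct monic polynomials $Q_j\in\mathcal O(V)[x]$ all of whose roots in $\overline{F_v}$ satisfy
$|x|_v<1/2$.

Start with $Q_0=x$. Given $Q_{j-1}$, choose $0<\rho_j<1$ such that $|Q_{j-1}(x)|_v<\rho_j$ implies $|x|_v<1/2$. As
\eqref{eq:linear-growth} fails, there are $a_j\in F^\times$ and an integer $\ell_j\geq1$ with
\[
 \hdiv(a_j)+\ell_jA\geq0,\qquad-\log|a_j|_v>2^j\ell_j\log(1/\rho_j).
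\]
In particular $a_j\in\mathcal O(V)$. Put $N_j=2^j\ell_j$ and
\begin{equation}
 Q_j=Q_{j-1}\bigl(Q_{j-1}^{N_j}-a_j\bigr).
\end{equation}
Since $|a_j|_v^{1/N_j}<\rho_j$, the roots of $Q_j$ again satisfy $|x|_v<1/2$.

Let $L_j=Q_j^*\Obar(1)/\deg Q_j$. This is a nef model line bundle on $\PP^1_V$, given by the divisor $[\infty]$ and the Green
function $u_j=\log^+|Q_j|/\deg Q_j$. For any absolute value and any $N\geq1$ we have
\begin{equation}\label{eq:elementary}
 \bigl|\log^+|y(y^N-a)|-(N+1)\log^+|y|\bigr|\leq2\bigl(\log^+|a|+\log^+|2|\bigr).
\end{equation}
Indeed, put $c=\max(1,|2|)$, so that $|z+z'|\leq c\max(|z|,|z'|)$. The upper bound for $|y(y^N-a)|$ follows at once. For the
lower bound, either $|y|^N>c|a|$ and then $|y^N-a|\geq|y|^N/c$, or $|y|^N\leq c|a|$ and then $(N+1)\log^+|y|$ is at most
the right side of \eqref{eq:elementary}. Since $\log^+|a_j|\leq\ell_jg_A$ and $\deg Q_j\geq N_j$, we get
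\[
 |u_j-u_{j-1}|\leq4\ell_jg_A/N_j=2^{2-j}g_A .
\]
So $(L_j)$ is a Cauchy sequence for the boundary topology. Its limit $L$ is strongly nef and has Green function
$u=\lim u_j\geq0$.

Let $x_j$ be a root of $Q_{j-1}^{N_j}-a_j$. Then $Q_{j-1}(x_j)\neq0$ and $Q_i(x_j)=0$ for all $i\geq j$. So the $x_j$ are
pairwise non-conjugate and the sequence is generic. Moreover $u$ vanishes on the conjugates of $x_j$ at every valuation,
so $\hh_L(x_j)=0$.

At any valuation $w$, the convergence $u_j\to u$ is uniform. Since $Q_j$ is monic, $u-\log|x|$ tends to $0$ at $\infty$, so
$L|_\infty$ is trivial. Since $c_1(L_j)_w$ is supported on $\{u_j=0\}$, the measure $c_1(L)_w$ is supported on $\{u=0\}$. By
\eqref{eq:induction}, $\langle L,L\rangle=0$.

Finally, $u$ is the logarithmic potential of $\mu_{L,v}$ at $v$. Let $\nu$ be the Haar measure of the circle $|x|_v=1/2$ if
$v$ is archimedean, and the Dirac mass at the Berkovich point of the disc $|x|_v\leq1/2$ otherwise. Then
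\[
 \int\log\max(|x|_v,1/2)\,d\mu_{L,v}=\int u\,d\nu\geq0 .
\]
So $\mu_{L,v}$ is not supported on the closed disc $|x|_v\leq1/2$, whereas every $\mu_{x_j,v}$ is.
\end{proof}

\subsection{Examples of valuations}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $t_1,\dots,t_r$ be a transcendence basis of $F$ and let $F_0$ be the subfield it generates over the fraction field of
$k$. We use the gauge with $g_A=\log\max(1,|t_1|,\dots,|t_r|)+\log^+|2|$. If $a\in F_0$ and $\hdiv(a)+\ell A\geq0$, then $a$
is a polynomial over $k$ of degree at most $\ell$. If $k=\Z$, its coefficients are at most $2^\ell$ in absolute value, by
Cauchy's inequalities.

(1) Let $v$ be archimedean. There are $2^{D^2}$ polynomials in $t_1$ of degree $<D$ with integer coefficients in
$[0,2^D)$, and their values at $v$ lie in a disc of radius $e^{O(D)}$. By the box principle, two of them have a difference
$a\neq0$ with $-\log|a|_v\geq cD^2$ for large $D$, where $c>0$ is fixed. But $\hdiv(a)+2DA\geq0$.

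If $k$ is a field, send the $t_i$ to algebraically independent elements of $k[[s]]$ and extend the $s$-adic valuation to
$F$. By linear algebra, some nonzero polynomial of degree at most $D$ in $t_1,t_2$ has order at least $D^2/2$. In both cases
\eqref{eq:linear-growth} fails.

(2) Let $v$ be fully transcendental. Then each $t_i$ is at positive distance from the algebraic closure of the field
generated by $t_1,\dots,t_{i-1}$, since otherwise the other $t_j$ would generate $F_v$ topologically. Let $\rho\in(0,1)$ be a
lower bound for these distances. Let $a$ be a nonzero polynomial of degree at most $\ell$. Factor it into linear factors
in $t_r$, then factor its leading coefficient in $t_{r-1}$, and so on. This gives $|a|_v\geq|a_0|_v\,\rho^\ell$ for some
nonzero coefficient $a_0$ of $a$. So \eqref{eq:linear-growth} holds on $F_0$.

If now $a\in F^\times$ and $\hdiv(a)+\ell A\geq0$, its norm $b\in F_0$ satisfies $\hdiv(b)+[F:F_0]\ell A\geq0$. Bounding the
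other conjugates of $a$ gives $-\log|a|_v\leq-\log|b|_v+[F:F_0]\,\ell\,g_A(v)$. So \eqref{eq:linear-growth} holds on $F$.

(3) Let $\zeta_j$ be a root of unity of order prime to $p$ and of degree $2^j$ over $\Q_p$. Put
$\tau=\sum_{j\geq1}\zeta_jp^{n_j}$, where $(n_j)$ is an increasing sequence of positive integers. By the uniqueness of
Teichm\"uller expansions, $\tau$ has an infinite Galois orbit, so $\tau\notin\overline\Q_p$.

Take $n_j=j$. For $j\geq0$, the disc $\{\ord_p(z-\tau)>j\}$ has at least $2^j$ disjoint Galois conjugates. So it contains at
most $2^{-j}\deg a$ roots of any nonzero $a\in\Z[t]$, counted with multiplicity. If $a_0$ is the leading coefficient of $a$,
summing over $j$ gives $\ord_pa(\tau)\leq\ord_pa_0+2\deg a$. Thus $v$ has linear growth.

On the other hand, given $n_1,\dots,n_j$, choose a nonzero $a_j\in\Z[t]$ vanishing at the $j$-th partial sum, an integer
$\ell_j$ with $\hdiv(a_j)+\ell_jA\geq0$, and $n_{j+1}>\max(n_j,j\ell_j)$. Then $\ord_pa_j(\tau)>j\ell_j$, so $v$ does not have
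linear growth.
\end{proof}

\subsection{Periodic points in positive characteristic}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $p$ be the characteristic of $k$. Fix an integer $r\geq2$ prime to $p$ and put $q=p^r$. Consider the additive map
\begin{equation}
 f(x,y)=\bigl(g(x),\;y^q+tx+sx^p\bigr),\qquad g(x)=x^q-x,
\end{equation}
and let $f_1=f\circ f+f+\mathrm{id}$. The top degree part of $f_1$ is $(x^{q^2},y^{q^2})$, so $f_1$ extends to an
endomorphism of $\PP^2_F$. The differential of $f$ has eigenvalues $-1$ and $0$. Hence that of $f_1$ is unipotent and $f_1$
is separable. On the finite group $\ker f^m(\overline F)$, the map $f_1$ is the identity plus a nilpotent map. So every
point of this group is periodic for $f_1$.

\emph{The valuation.} Write $\beta=(1-Z)^{-1/r}=\sum_j\beta_jZ^j\in\F_p[[Z]]$ with $\beta_0=1$, and put
\[
 \theta=-\sum_{j\geq0}\beta_js^{q^j}\in s\F_p[[s]].
\]
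Suppose that $\theta$ is algebraic over $k(s)$. By linear algebra it is algebraic over $\F_p(s)$. By Christol's theorem
\cite{Chr}, its coefficients are computed by a finite automaton from the base $p$ digits of the exponent. The exponent
$q^j$ is a $1$ followed by $rj$ zeros, so $(\beta_j)$ is eventually periodic and $\beta$ is a rational function. This is
impossible, because $\beta^r$ has a simple pole at $Z=1$.

So $t\mapsto\theta$ embeds $F$ in $k((s))$, and we let $v$ be the induced discrete valuation. The map $f_1$ has good
reduction at $v$. Its canonical measure is therefore the Dirac mass at the Gauss point, where $|y|=1$.

\emph{The points.} Let $\sigma$ be the Frobenius $x\mapsto x^p$ of $\overline\F_p$ and let
$\Lambda=\bigcup_m\ker(\sigma-1)^m$. This is a Galois-stable module over $\F_p[[\sigma-1]]$. On it, $g=\sigma^r-1$ is
$\sigma-1$ times a unit. Since $\ker(\sigma-1)^m$ has $p^m$ elements, we can choose $x_m\in\Lambda$ with $g^m(x_m)=0$ and
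$g^{m-1}(x_m)\neq0$. Let $y_m$ be the unique element with $f^m(x_m,y_m)=(0,0)$, that is,
\[
 y_m^{q^m}=-\sum_{i=0}^{m-1}\bigl(t\,g^i(x_m)+s\,g^i(x_m)^p\bigr)^{q^{m-1-i}}.
\]
The derivative of the right side with respect to $t$ is $-g^{m-1}(x_m)\neq0$. So $y_m$ has degree $q^m$ over
$\overline k(s,t)$. The $x_m$ are distinct, so for a nonzero $R\in F[x,y]$ and large $m$ the polynomial $R(x_m,y)$ is nonzero
of degree less than $q^m$. It cannot vanish at $y_m$. Thus $z_m=(x_m,y_m)$ is a generic sequence of periodic points of
$f_1$.

\emph{Their position at $v$.} Since $r\neq0$ in $\F_p$, we can define
\[
 W=\frac{\beta^r}{\sigma^{r-1}+\sigma^{r-2}\beta+\dots+\beta^{r-1}}=\sum_{j\geq0}W_j(\sigma)Z^j\in\F_p[[\sigma-1,Z]].
\]
From $\sigma^r(1-Z)-1=(\sigma^r-\beta^r)/\beta^r$ we get
\begin{equation}\label{eq:W}
 (\sigma^r-1)W=\sigma^rZW+\sigma-\beta .
\end{equation}
For $x\in\Lambda$ set $w(x)=\sum_jW_j(\sigma)(x)\,s^{q^j}$. Apply the coefficient of $Z^j$ in \eqref{eq:W} to $x$, multiply
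by $s^{q^j}$ and sum over $j$. This gives
\[
 w(g(x))=w(x)^q+sx^p+\theta x .
\]
In other words, at $v$ we have $f(x,w(x))=(g(x),w(g(x)))$. Also $w(0)=0$.

Let $(x',y')$ be a conjugate of $z_m$ over $F$, with coordinates in $\overline{F_v}$. Then $x'\in\Lambda$ and
$f^m(x',y')=(0,0)$. This equation determines $y'$, so $y'=w(x')$ and $|y'|_v\leq|s|_v<1$. All the measures $\mu_{z_m,v}$ are
therefore supported on the compact set $\{|x|\leq1,\ |y|\leq|s|_v\}$, which does not contain the Gauss point.
\end{proof}

\end{document}
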